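\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\def\bR{\mathbb R}
\def\bE{\mathbb E}
\def\bP{\mathbb P}
\def\bI{\mathbb I}
\def\argmin{\mathop{\rm arg\,min}}
\def\rank{{\rm rank}}
\def\tr{{\rm tr}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{Assumption}{Assumption}

\begin{document}

\title{Sharp non-asymptotic risk bounds\\ for the varying coefficient model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the varying coefficient model when the coefficient functions span a space of small dimension, or when only a few of them vary. For the nuclear norm estimator of Klopp and Pensky, we remove the logarithmic factor from the error bound and reduce the required sample size to an order that no estimator can improve. We then construct a polynomial-time estimator which satisfies an oracle inequality without logarithms for every sample size and noise level. A variant of it needs only a finite noise variance. For the orthonormal dictionary, matching lower bounds determine the minimax risk over smooth low-rank classes, up to constants, in the whole range of the parameters. The main tool is a matrix Chernoff inequality which holds in the semidefinite order and has no dimensional factor.
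\end{abstract}

\section{Introduction}

Varying coefficient models \cite{HT} let the coefficients of a linear regression depend on an index such as time. Their classical theory is asymptotic; see the survey \cite{FZ}, and \cite{BCP} for a recent contribution. When the number $p$ of predictors is large, one looks for additional structure: only a few coefficients vary, or all of them are combinations of a few common functions \cite{JWXJ}.

Klopp and Pensky \cite{KP13} gave a finite-sample analysis. They expand the coefficients over $l$ basis functions and estimate the resulting $p\times l$ matrix $A_0$ by nuclear norm penalization. Consider for illustration the orthonormal dictionary, where each observation involves one randomly chosen coefficient. Suppose that there is no approximation error and that $s-1$ coefficients vary. Then Theorem 2 of \cite{KP13} states that, with high probability,
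\begin{equation}\label{old}
\frac1p\|\hat A-A_0\|_2^2\le \frac{C\sigma^2s(p+l)\log(p+l)}{n}\quad\text{if}\quad n\ge Cs\,pl\,(p+l)\log(p+l).
\end{equation}
This sample size is much larger than the number $pl$ of unknowns. For smaller $n$, their bound is no better in order than the error of the zero estimator.

In \cite{KP15} the same authors treat a model in which most coefficients vanish. Their block Lasso is minimax up to a factor $\log p$, and up to a constant in some regimes. That result requires sub-Gaussian noise, smoothness at least two and, for the orthonormal dictionary, $n\gtrsim (sp\log p)^2$. In entrywise matrix completion, Liu and Weng \cite{LW} removed the logarithm from bounds such as those of \cite{KLT} by using the universality theorem of Brailovskaya and van Handel \cite{BvH}. Their bounds are proportional to $\sigma^2\vee a^2$, where $a$ is a known bound on the entries, and so do not decrease with the noise level once $\sigma<a$.

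We first show that the estimator of \cite{KP13} satisfies \eqref{old} without the logarithm as soon as $n\ge Cpl\log(p+l)$, and that this condition is necessary. Our main result removes the condition on $n$. We construct an estimator such that, if $A_0$ has rank $r\ge1$,
\begin{equation}\label{new}
\frac1p\,\bE\|\hat A-A_0\|_2^2\le \frac{C\sigma^2\min\{r(p+l),\,p+sl\}}{n}+Ce^{-cn/(pl)}\,\frac{\|A_0\|_2^2}{p}
\end{equation}
for all $n$. Both terms are unavoidable. Iterating this bound gives the minimax risk for $p$ functions of smoothness $\alpha>0$ which span a space of dimension at most $r$. For all $n$, $p\ge2$, $r\le p$ and $\sigma\ge0$, the risk per function is of order
\begin{equation}\label{headline}
\min\Big\{1,\ \Big(\frac{\sigma^2p}{n}\Big)^{\frac{2\alpha}{2\alpha+1}},\ \frac{\sigma^2rp}{n}+\Big(\frac{\sigma^2r}{n}\Big)^{\frac{2\alpha}{2\alpha+1}}\Big\}+\min\Big\{1,\Big(\frac pn\Big)^{2\alpha}\Big\}.
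\end{equation}

The difficulty is that the empirical Gram operator may be singular when $n$ is of order $pl$. The usual matrix Chernoff inequality \cite{Tropp}, applied to least squares in \cite{CDL}, makes it invertible only after logarithmic oversampling. We prove instead that any fixed matrix has, on average, an exponentially small component in the badly sampled directions. The exponent is close to that of the randomized Kaczmarz method for noiseless linear systems \cite{SV}.

Several other ingredients are borrowed. We combine truncation with \cite{BvH} as in \cite{LW}, and we penalize dimension and rank as in \cite{BM,BSW}. Our iteration over resolutions follows the multilevel scheme of Krieg \cite{Krieg}. For a single function, minimax rates that remain sharp as $\sigma\to0$ are studied in \cite{DNPPS}.

\subsection{Formulation of the problem}

We observe $n$ independent copies $(W_i,t_i,Y_i)$ of a triple satisfying
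\begin{equation}\label{vcm}
Y=W^Tf(t)+\sigma\xi .
\end{equation}
The vector $W\in\bR^p$, the index $t\in[0,1]$ and the noise $\xi$ are independent, with $\bE\xi=0$ and $\bE\xi^2=1$. The law $\mu$ of $t$ and the level $\sigma\ge0$ are known. The law of $W$ is unknown, except for a lower bound $\omega>0$ on the eigenvalues of $\Omega=\bE WW^T$. We wish to estimate $f=(f_1,\dots,f_p)^T$, where $f_k\in L_2(\mu)$, under the loss $\|\hat f-f\|^2=\sum_k\|\hat f_k-f_k\|^2_{L_2(\mu)}$.

\subsection{Layout of the paper}

Section \ref{method} defines the estimators and lists the assumptions. Section \ref{main} contains upper and lower bounds for a general dictionary. Section \ref{orth} shows that, for the orthonormal dictionary, the terms caused by sampling are necessary as well. The longer proofs are in the Appendix.

\subsection{Notations}

\begin{itemize}
\item For matrices, $\la A,B\ra=\tr(A^TB)$. The Frobenius, operator and nuclear norms are $\|A\|_2$, $\|A\|$ and $\|A\|_*$. The semidefinite order is $\preceq$, and $\bI$ is the identity.
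\item The extreme eigenvalues of $\Omega$ are $\omega_{\min}$ and $\omega_{\max}$. We put
$$d=p+l,\qquad M=\tr(\Omega)\vee l\omega_{\max},\qquad \chi=\omega_{\max}/\omega,\qquad N=n\omega .$$
\item Positive constants $C,c$ may change from line to line. They may depend on $\chi$ and on the parameters $c_\phi,q,\kappa,\alpha$ introduced below, and on nothing else. In Theorems \ref{thm1} and \ref{thm2}(i) they depend only on $q$ and $\kappa$. We write $x\asymp y$ if $cy\le x\le Cy$.
\end{itemize}

\section{Estimation method}\label{method}

\subsection{Basis expansion}

Fix a real orthonormal basis $(\phi_j)_{j\ge1}$ of $L_2(\mu)$ with $\phi_1=1$, and write $a_{kj}=\int f_k\phi_j\,d\mu$. For $l\ge1$, let $\phi=(\phi_1,\dots,\phi_l)^T$, $A_0=(a_{kj})_{k\le p,\,j\le l}$ and $\rho^{(l)}=f-A_0\phi$.

\begin{Assumption}\label{A1}
For the values of $l$ in use, $\sup_t\|\phi(t)\|_2^2\le c_\phi^2\,l$.
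\end{Assumption}

For Lebesgue measure, the trigonometric basis has $c_\phi^2=2$, and the Haar basis has $c_\phi=1$ when $l$ is a power of two. With $X=W\phi^T(t)$, the model becomes
$$Y=\la X,A_0\ra+W^T\rho^{(l)}(t)+\sigma\xi .$$
Independence and orthonormality give
\begin{equation}\label{moments}
\bE\la X,U\ra^2=\la U,\Omega U\ra,\qquad \bE\big[W^T\rho^{(l)}(t)\,X\big]=0 .
\end{equation}

\subsection{Estimation of the coordinate matrix}

The estimator of \cite{KP13} is
\begin{equation}\label{nuc}
\hat A_\lambda\in\argmin_A\Big\{\frac1n\sum_{i=1}^n\big(Y_i-\la X_i,A\ra\big)^2+\lambda\|A\|_*\Big\}.
\end{equation}

Our estimator has two steps. Let $\Gamma A=n^{-1}\sum_i\la X_i,A\ra X_i$ be the empirical Gram operator on $\bR^{p\times l}$, and fix $\delta\in(0,1)$. Let $\Pi$ be the spectral projector of $\Gamma$ for the interval $[0,\delta\omega)$. Let $\Gamma^-$ be zero on the range of $\Pi$ and the inverse of $\Gamma$ on its orthogonal complement. Given an initial guess $A^\circ$, for instance $A^\circ=0$, set
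\begin{equation}\label{step1}
\tilde A=\Pi A^\circ+\Gamma^-\Big(\frac1n\sum_{i=1}^nY_iX_i\Big).
\end{equation}
Thus we use least squares in the well sampled directions and keep the guess in the others.

Let $J_k(A)$ be the position of the last non-zero entry in row $k$ of $A$, with $J_k(A)=0$ for a zero row. Put
$$D_1(A)=\rank(A)\big(p+\max_kJ_k(A)\big),\qquad D_2(A)=\sum_kJ_k(A),\qquad D=D_1\wedge D_2 .$$
The second step is
\begin{equation}\label{step2}
\hat A\in\argmin_A\big\{\|\tilde A-A\|_2^2+\Lambda\eps^2D(A)\big\},\qquad \eps^2=\frac{\sigma^2}{\delta n\omega},
\end{equation}
where $\Lambda$ is a sufficiently large constant depending only on $q$ and $\kappa$ below. This problem can be solved in polynomial time. For $D_1$ one computes the singular value decomposition of the first $j$ columns of $\tilde A$, for each $j\le l$. For $D_2$ the problem separates over the rows. One keeps the better of the two solutions.

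\subsection{Assumptions about the dictionary and the noise}

\begin{Assumption}\label{A2}
$\|W\|_2\le1$ almost surely, and $\Omega\succeq\omega\bI$.
\end{Assumption}

\begin{Assumption}\label{A3}
$\bE|\xi|^q\le\kappa$ for some $q>4$.
\end{Assumption}

Assumptions \ref{A1} and \ref{A2} are also made in \cite{KP13}, and they are in force throughout. The sub-exponential noise of \cite{KP13} satisfies Assumption \ref{A3} for every $q$.

\section{Main Results}\label{main}

We start with the probabilistic tool, which is proved in Appendix \ref{pchernoff}.

\begin{proposition}\label{chernoff}
Let $P_1,\dots,P_n$ be independent random symmetric matrices with $0\preceq P_i\preceq\bI$ and $\bE P_i\succeq w\bI$, where $w>0$. Then, for every $\theta>0$,
$$\bE\exp\Big(-\theta\sum_{i=1}^nP_i\Big)\preceq\exp\big(-nw(1-e^{-\theta})\big)\,\bI .$$
\end{proposition}

The standard matrix Chernoff argument gives the trace of this inequality. We apply it to the operators $P_i=\la X_i,\cdot\ra X_i/(c_\phi^2l)$. Write
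$$\nu=\frac{n\omega}{c_\phi^2\,l},\qquad c_\delta=1-\delta+\delta\log\delta .$$
Since $\Pi\preceq e^{\theta\delta\nu}\exp(-\theta\sum_iP_i)$, the choice $\theta=\log(1/\delta)$ yields
\begin{equation}\label{proj}
\bE\,\Pi\preceq e^{-c_\delta\nu}\,\bI .
\end{equation}
Note that $c_{1/2}>1/8$ and that $c_\delta\to1$ as $\delta\to0$.

Our first theorem concerns the estimator \eqref{nuc}. Its proof needs only the trace of \eqref{proj}.

\begin{Theorem}\label{thm1}
Let Assumption \ref{A3} hold with $q=8$, and let $|W^T\rho^{(l)}(t)|\le b_l$ almost surely. Suppose that
$$n\ge\frac{24\,c_\phi^2\,l\log d}{\omega_{\min}},\qquad \lambda=C_1(\sigma+b_l)\sqrt{\frac{M+\omega_{\max}\log d}{n}},$$
where $C_1=C_1(\kappa)$ is large enough. Then, with probability at least $1-3/d$,
$$\|\hat A_\lambda-A_0\|_2^2\le C(\sigma^2+b_l^2)\,\frac{\rank(A_0)\,(M+\omega_{\max}\log d)}{n\,\omega_{\min}^2}.$$
\end{Theorem}

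Under the hypotheses of \cite{KP13} one can take $b_l^2=b^2(s-1)l^{-2\gamma}$, and $\rank(A_0)\le s$. The factor $M\log d$ in \cite[Theorem 2(ii)]{KP13} is thus replaced by $M+\omega_{\max}\log d\le2\omega_{\max}(p+l)$. The required sample size is divided by a factor of order at least $sM/\omega_{\min}\ge s(p\vee l)$.

The next theorem is the main result. For its second part, let $\bar D=\bar D_1\wedge\bar D_2$, where
$$\bar D_1(A)=\rank(A)(p+l),\qquad \bar D_2(A)=l\cdot\#\{k:J_k(A)\ge2\}.$$

\begin{Theorem}\label{thm2}
Let $n,p,l\ge1$ and $\sigma\ge0$ be arbitrary, and let $A^\circ$ be non-random.
\begin{itemize}
\item[(i)] Under Assumption \ref{A3}, the estimator \eqref{step2} satisfies
\begin{align*}
\bE\|\hat A-A_0\|_2^2\le{}&C\min_A\Big\{\|A-A_0\|_2^2+\frac{\sigma^2(p+D(A))}{\delta n\omega}\Big\}\\
&+\frac{C\chi\|\rho^{(l)}\|^2}{\delta^2(1+\nu)}+Ce^{-c_\delta\nu}\|A^\circ-A_0\|_2^2 .
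\end{align*}
\item[(ii)] Without Assumption \ref{A3}, the polynomial-time estimator $\bar A$ constructed in Appendix \ref{pheavy} satisfies
\begin{align*}
\bE\|\bar A-A_0\|_2^2\le{}&C\min_A\Big\{\|A-A_0\|_2^2+\frac{\sigma^2(p+\bar D(A))}{n\omega}\Big\}\\
&+C\|\rho^{(l)}\|^2+Ce^{-c\nu}\|A^\circ-A_0\|_2^2 .
\end{align*}
\end{itemize}
\end{Theorem}

Taking $A=A_0$ and $A^\circ=0$ in either part gives \eqref{new}. No bound on the entries of $A_0$ or on the supremum of $\rho^{(l)}$ is needed.

We now remove the choice of $l$. If $N<64$, put $\hat f=0$. Otherwise let $H=\lfloor\log_2N\rfloor$ and split the sample into groups of sizes
\begin{equation}\label{sizes}
n_m=\big\lfloor 2^{-(H-m)/2}n/8\big\rfloor\quad(1\le m\le H),\qquad n_0=n-\sum_{m\ge1}n_m .
\end{equation}
For $m=0,\dots,H$, compute \eqref{step2} from group $m$, with $l=2^m$ and $\delta=1/2$. The guess is zero for $m=0$. Afterwards it is the previous estimate padded with zero columns. Let $\hat f=\hat A\phi$ be the last estimate.

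\begin{Theorem}\label{thm3}
Under Assumption \ref{A3},
\begin{align*}
\bE\|\hat f-f\|^2\le{}&C\inf_A\Big\{\|A\phi-f\|^2+\frac{\sigma^2(p+D(A))}{N}\Big\}\\
&+C\sum_{m:\,1\le2^m\le N}e^{-c\sqrt{N/2^m}}\,\|\rho^{(2^m)}\|^2+Ce^{-cN}\|f\|^2,
\end{align*}
where the infimum is over matrices with $p$ rows and any number of columns.
\end{Theorem}

For $\alpha,L>0$, consider functions with
\begin{equation}\label{smooth}
\sum_{j\ge m}a_{kj}^2\le L^2m^{-2\alpha}\qquad\text{for all }k\le p,\ m\ge1 .
\end{equation}
This is the $L_2$ approximation condition of \cite{KP13}, with $\alpha=\gamma+1/2$, together with a bound on each $\|f_k\|_{L_2(\mu)}$. For $1\le r\le p$, let $\mathcal F_r$ be the set of such $f$ whose components span a space of dimension at most $r$. For $2\le s\le p+1$, let $\mathcal G_s$ be the set of such $f$ with at most $s-1$ non-constant components. Put
$$u=\frac{\sigma^2}{NL^2},\qquad \beta=\frac{2\alpha}{2\alpha+1},$$
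$$\psi_r=u^\beta\wedge\Big(ru+\Big(\frac{ru}p\Big)^\beta\Big),\qquad \psi_s'=u+\frac sp\,u^\beta .$$

\begin{Corollary}\label{cor}
Let $N\ge1$ and $u\le1$. Under Assumption \ref{A3}, the estimator $\hat f$, which does not use $r,s,\alpha$ or $L$, satisfies
\begin{align*}
\sup_{f\in\mathcal F_r}\frac{\bE\|\hat f-f\|^2}{pL^2}&\le C\big(\psi_r+N^{-2\alpha}\big),\\
\sup_{f\in\mathcal G_s}\frac{\bE\|\hat f-f\|^2}{pL^2}&\le C\Big(\psi'_s+\frac sp N^{-2\alpha}+e^{-cN}\Big).
\end{align*}
Without Assumption \ref{A3}, the same bounds are attained by polynomial-time estimators that use the parameters of the class.
\end{Corollary}

\begin{proof}
In Theorem \ref{thm3}, let $A$ consist of the first $j$ columns of coordinates of $f$. After division by $pL^2$, the expression in braces is at most
$$j^{-2\alpha}+u+u\big(j\wedge(r+rj/p)\big)\ \text{ on }\mathcal F_r,\qquad 2u+\frac sp\big(j^{-2\alpha}+uj\big)\ \text{ on }\mathcal G_s .$$
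Take $j=\lceil u^{-1/(2\alpha+1)}\rceil$ or $j=\lceil(ru/p)^{-1/(2\alpha+1)}\rceil$, and let $j\to\infty$ if $u=0$. For the other terms, note that constant components do not contribute to $\rho^{(2^m)}$, that $\|f\|^2\le pL^2$, and that $\sum_me^{-c\sqrt{N/2^m}}2^{-2\alpha m}\le CN^{-2\alpha}$. The last assertion is proved at the end of Appendix \ref{piter}.
\end{proof}

Let $\mathcal R(\mathcal F)=\inf_{\tilde f}\sup_{f\in\mathcal F}\bE\|\tilde f-f\|^2/(pL^2)$ be the minimax risk under Gaussian noise. The zero estimator shows that it is at most one on both classes.

\begin{Theorem}\label{thm4}
Let $\xi$ be standard Gaussian. For every dictionary and basis,
$$\mathcal R(\mathcal F_r)\ge c\,(1\wedge\psi_r),\qquad \mathcal R(\mathcal G_s)\ge c\,(1\wedge\psi_s').$$
Moreover, suppose that $f=A_0\phi$ with $\|A_0\|_2\le R$. Then the minimax value of $\bE\|\hat A-A_0\|_2^2$ is at least $c\min\{R^2,\sigma^2m/(n\omega_{\max})\}$. Here $m=r(p+l)$ over matrices of rank at most $r\le p\wedge l$, and $m=p+(s-1)l$ over those giving at most $s-1\le p$ non-constant components.
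\end{Theorem}

If $\alpha\ge1/2$ and $\sigma\ge L$, then $u\le1$ implies $N\ge1$ and $N^{-2\alpha}+e^{-cN}\le Cu$. In this case we obtain
$$\mathcal R(\mathcal F_r)\asymp1\wedge\psi_r,\qquad\mathcal R(\mathcal G_s)\asymp1\wedge\psi'_s$$
for every $n$ and every dictionary with bounded $\chi$. For small $\sigma$ the other terms of Corollary \ref{cor} matter. The next section shows that they cannot be dropped.

\section{Orthonormal dictionary}\label{orth}

Let $p\ge2$, let $W$ be uniform on the canonical basis $e_1,\dots,e_p$, and let $\mu$ be Lebesgue measure. Then $\omega=1/p$, $\chi=1$ and $N=n/p$.

\begin{Theorem}\label{thm5}
Let $n\ge1$ and $\sigma\ge0$.
\begin{itemize}
\item[(a)] For the Haar or the trigonometric basis and any $\alpha>0$,
$$\mathcal R(\mathcal F_r)\asymp1\wedge\big(\psi_r+N^{-2\alpha}\big),\qquad c\,\Psi(2)\le\mathcal R(\mathcal G_s)\le C\,\Psi(c),$$
where $\Psi(x)=1\wedge\big(\psi_s'+\frac spN^{-2\alpha}+e^{-xN}\big)$.
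\item[(b)] Take the Haar basis and let $l$ be a power of two. Consider all $f=A_0\phi$ such that $A_0$ has one non-zero row and $\|A_0\|_2=R$. Every estimator $\hat A$ satisfies
$$\sup_{A_0}\bE\|\hat A-A_0\|_2^2\ge R^2\Big(1-\frac1{pl}\Big)^n,$$
$$\sup_{A_0}\bP\big(\|\hat A-A_0\|_2\ge R\big)\ge\frac12\Big(1-\frac1{pl}\Big)^n .$$
\end{itemize}
\end{Theorem}

\begin{proof}
Fix a scalar function $g$ and put $w=\mu(g\ne0)$. Let $f_k=\epsilon_kg$ for $k\le a$ and $f_k=0$ for $k>a$, with independent uniform signs $\epsilon_k$. With probability $(1-w/p)^n$, no observation has both $W_i=e_k$ and $g(t_i)\ne0$. On this event the posterior law of $\epsilon_k$ is uniform. Hence the Bayes risk is at least
\begin{equation}\label{missed}
a\,\|g\|^2\,(1-w/p)^n .
\end{equation}
On the same event, the error on $f_k$ is at least $\|g\|$ with conditional probability at least $1/2$. Taking $a=1$ and $g=R\sqrt l\,\mathbf 1_{[0,1/l)}$ proves (b).

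For (a), use $a=p$ for $\mathcal F_r$ and $a=s-1$ for $\mathcal G_s$. The choice $g=L$, $a=p$ is also allowed in both classes and gives $\mathcal R\ge e^{-2N}$. This settles the case $N<1$, and Theorem \ref{thm4} settles the case $u>1$.

In the remaining case, by Corollary \ref{cor}, Theorem \ref{thm4} and \eqref{missed}, it suffices to find $g$ satisfying \eqref{smooth} with $w\le1/(2N)$ and $\|g\|^2\ge cL^2N^{-2\alpha}$. Indeed, then $(1-w/p)^n\ge1/2$. For the Haar basis, take $g=Lj^{-\alpha}\phi_j$ with $j=2^h+1$ and $2N\le2^h<4N$. For the trigonometric basis, take $g(t)=c_0Lv^{\alpha-1/2}g_0(t/v)$, where $v=1/(2N)$ and $0\ne g_0\in C_c^\infty(0,1)$. Its $j$-th coefficient is at most $Cc_0Lv^{\alpha+1/2}(1+vj)^{-\alpha-1}$ in absolute value. Therefore $\sum_jj^{2\alpha}\la g,\phi_j\ra^2\le L^2$ for a small constant $c_0$, which implies \eqref{smooth}.
\end{proof}

\noindent\textbf{Remarks.}
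\textit{Minimax rate.} For $L=1$, the first statement in (a) is \eqref{headline}.

\textit{Sample size.} If $n\le\frac14pl\log d$, the probability in (b) is at least $d^{-1/2}/2$. This exceeds $4/d$ when $d>64$, and $R$ is arbitrary. So no estimator can satisfy a bound like that of Theorem \ref{thm1} in this range, whereas Theorem \ref{thm1} applies when $n\ge24pl\log d$.

\textit{The exponent.} In (b) we have $\nu=n/(pl)$. The constant $c_\delta$ in Theorem \ref{thm2}(i) can be any number in $(0,1)$, and (b) shows that it cannot be replaced by a number larger than one.

\textit{Scope.} For $\mathcal G_s$, the two bounds in (a) differ by the constant in the exponential term. They match if $n\ge Cp\log p$ or $\sigma\ge cL$. We do not claim optimal dependence on $\chi$, and we do not exploit vanishing components as \cite{KP15} does.

\appendix
\bigskip
\noindent{\LARGE\bf Appendix}

\section{Proof of Theorem \ref{thm1}}

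Put $\bar\sigma=\sigma+b_l$ and $\Sigma=n^{-1}\sum_i(W_i^T\rho^{(l)}(t_i)+\sigma\xi_i)X_i$. Let $\xi_i'$ be $\xi_i\mathbf 1\{|\xi_i|\le d^{1/3}\}$ minus its mean. Define $\Sigma'$ like $\Sigma$, with $\xi_i'$ in place of $\xi_i$.

By \eqref{moments}, Lemma \ref{sharp} in Appendix \ref{stoch} applies to $n\Sigma'$ with $Q=n\bar\sigma^2\Omega$, $R=2\bar\sigma d^{1/3}c_\phi\sqrt l$ and $x=2\log d$. We have $c_\phi^2l\le n\omega_{\min}\le2nM/d$, so $Rx^2\le C\bar\sigma\sqrt{nM}$. Thus, with probability at least $1-1/d$,
$$\|\Sigma'\|\le C\bar\sigma\sqrt{(M+\omega_{\max}\log d)/n}.$$
Next, $\bE(\xi_i-\xi_i')^2\le\kappa d^{-2}$ gives
$$\bE\|\Sigma-\Sigma'\|_2^2\le\frac{\kappa\sigma^2l\,\tr(\Omega)}{nd^2}\le\frac{\kappa\sigma^2M}{nd}.$$
By Markov's inequality, $2\|\Sigma\|\le\lambda$ with probability at least $1-2/d$.

Use \eqref{proj} with $\omega=\omega_{\min}$ and $\delta=1/2$. It gives $\bP(\Pi\ne0)\le\bE\,\tr\,\Pi\le pl\,e^{-\nu/8}\le1/d$. When $\Pi=0$ we have $\Gamma\succeq\frac12\omega_{\min}\bI$.

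Suppose that both events hold, and write $\hat A_\lambda-A_0=U=U_1+U_2$. Here $U_2$ is obtained by projecting $U$, on the left and on the right, onto the orthogonal complements of the column and row spaces of $A_0$. Then $\rank(U_1)\le2\,\rank(A_0)$, $\|U_1\|_2\le\|U\|_2$ and $\|A_0+U_2\|_*=\|A_0\|_*+\|U_2\|_*$. The definition \eqref{nuc} now implies
\begin{align*}
\tfrac12\omega_{\min}\|U\|_2^2\le\la U,\Gamma U\ra&\le2\|\Sigma\|\,\|U\|_*+\lambda\big(\|U_1\|_*-\|U_2\|_*\big)\\
&\le2\lambda\|U_1\|_*\le2\lambda\sqrt{2\,\rank(A_0)}\,\|U\|_2 .
\end{align*}
This proves the theorem. \qed

\section{Proof of Theorem \ref{thm2}}

\subsection{The first step}

Let $B_i=\sqrt{\delta\omega/n}\,\Gamma^-X_i$. Since $\Gamma^-\Gamma\Gamma^-=\Gamma^-\preceq(\delta\omega)^{-1}\bI$, for every realization of the design we have
\begin{equation}\label{frame}
\sum_i\la B_i,U\ra^2\le\|U\|_2^2\qquad\text{for all }U.
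\end{equation}
By duality, for all real $y_1,\dots,y_n$,
\begin{equation}\label{stable}
\Big\|\Gamma^-\Big(\frac1n\sum_iy_iX_i\Big)\Big\|_2^2\le\frac1{\delta\omega n}\sum_iy_i^2 .
\end{equation}
From \eqref{step1},
\begin{equation}\label{decomp}
\tilde A=A_0+\Delta+\eps Z,\qquad Z=\sum_i\xi_iB_i,\qquad \Delta=\Pi(A^\circ-A_0)+\Gamma^-\Sigma_1,
\end{equation}
where $\Sigma_1=n^{-1}\sum_iW_i^T\rho^{(l)}(t_i)X_i$.

We have $\bE(W^T\rho^{(l)}(t))^2\le\omega_{\max}\|\rho^{(l)}\|^2$, so \eqref{stable} bounds $\bE\|\Gamma^-\Sigma_1\|_2^2$ by $\chi\|\rho^{(l)}\|^2/\delta$. The summands of $\Sigma_1$ are centered by \eqref{moments}. Hence the same quantity is also at most $(\delta\omega)^{-2}\bE\|\Sigma_1\|_2^2\le\chi\|\rho^{(l)}\|^2/(\delta^2\nu)$. The two parts of $\Delta$ are orthogonal, and \eqref{proj} gives
\begin{equation}\label{Delta}
\bE\|\Delta\|_2^2\le e^{-c_\delta\nu}\|A^\circ-A_0\|_2^2+\frac{2\chi\|\rho^{(l)}\|^2}{\delta^2(1+\nu)} .
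\end{equation}
Assumption \ref{A3} has not been used so far.

\subsection{The second step}

\begin{lemma}\label{select}
Let $D=D_1\wedge D_2$, where $D_1,D_2$ are any lower semicontinuous functions on $\bR^{p\times l}$ with non-negative integer values that vanish at $0$. Let $\tilde A=A_0+\Delta+\eps Z$, with $\bE\la Z,U\ra^2\le\|U\|_2^2$ for all $U$. Suppose that there is a random variable $\zeta\ge0$ with $\bE\zeta^2\le C_0p$ such that, for $e=1,2$ and all $A,A'$,
\begin{equation}\label{star}
|\la Z,A-A'\ra|\le\big(C_0\sqrt{D_e(A)+D_e(A')}+\zeta\big)\|A-A'\|_2 .
\end{equation}
Suppose also that one of the following holds:
\begin{itemize}
\item[(a)] $\bE\la Z,U\ra^4\le C_0\|U\|_2^4$ for all $U$;
\item[(b)] each $D_e$ takes at most $p+1$ values.
\end{itemize}
Then, for $\Lambda$ and $C$ depending only on $C_0$, the minimizer in \eqref{step2} satisfies
$$\bE\|\hat A-A_0\|_2^2\le C\min_A\big\{\|A-A_0\|_2^2+\eps^2(p+D(A))\big\}+C\,\bE\|\Delta\|_2^2 .$$
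\end{lemma}

\begin{proof}
Let $m$ range over $1,2,4,\dots$ in case (a), and over the values of $D_e$ in case (b). Let $A_{e,m}$ be a point of the closed set $\{D_e\le m\}$ nearest to $A_0$. Let $U_{e,m}$ be the unit vector in the direction of $A_{e,m}-A_0$, or zero if this difference vanishes. These matrices are not random. Put
$$\zeta_1^2=\sum_{e,m}\big(\la Z,U_{e,m}\ra^2-m\big)_+ .$$
Then $\bE\zeta_1^2\le Cp$. In case (a) this follows from $(x^2-m)_+\le x^4/m$, and in case (b) from counting the terms.

Given $A$, choose $e$ and $m$ with $D(A)=D_e(A)\le m\le2D(A)+1$. Then $\|A_{e,m}-A_0\|_2\le\|A-A_0\|_2$ and $\|A-A_{e,m}\|_2\le2\|A-A_0\|_2$. Apply \eqref{star} to $A-A_{e,m}$, and use $|\la Z,U_{e,m}\ra|\le\sqrt m+\zeta_1$. We obtain
$$|\la Z,A-A_0\ra|\le\big(C_2\sqrt{D(A)}+\zeta_2\big)\|A-A_0\|_2,\qquad \zeta_2=2\zeta+\zeta_1+C_2 .$$
Consequently, with $T=\|\Delta\|_2+\eps\zeta_2$ and $\Lambda\ge4C_2^2$, every $A$ satisfies
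$$2|\la\tilde A-A_0,A-A_0\ra|\le\tfrac12\|A-A_0\|_2^2+\Lambda\eps^2D(A)+4T^2 .$$
Compare the criterion \eqref{step2} at $\hat A$ and at $A$, expand both squares around $A_0$, and use the last display for both matrices. This gives
$$\tfrac12\|\hat A-A_0\|_2^2\le\tfrac32\|A-A_0\|_2^2+2\Lambda\eps^2D(A)+8T^2 .$$
It remains to take expectations.
\end{proof}

\subsection{Proof of part (i)}

By \eqref{decomp} and \eqref{Delta}, it suffices to check the hypotheses of Lemma \ref{select}. Condition on the design. The second moment bound and condition (a) follow from \eqref{frame} and $\bE\xi^4\le C$.

To prove \eqref{star}, put $a=p$ if $e=1$ and $a=1$ if $e=2$. Divide the rows into groups of size $a$. Divide the columns into the intervals $I_0=[1,a]$ and $I_h=(2^{h-1}a,2^ha]$, $h\ge1$, intersected with $[1,l]$. This partitions the array into rectangles $Q$. If $Q$ has columns $I_h$, put $b_Q=2^ha$. Summing a geometric series gives
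\begin{equation}\label{blockrank}
\sum_Qb_Q\,\rank(A_Q)\le4D_e(A),
\end{equation}
where $A_Q$ denotes the restriction of $A$ to $Q$.

The restrictions of the $B_i$ to $Q$, padded with zeros to size $a\times b_Q$, still satisfy \eqref{frame}. By Lemma \ref{noise}(ii), $Z_Q=Z_Q'+Z_Q''$ with $\|Z'_Q\|\le C\sqrt{b_Q}$ and $\bE\|Z_Q''\|_2^2\le Ca\,b_Q^{-(1-4/q)}$. Assemble these blocks into matrices $Z'$ and $Z''$. Then
$$\bE\|Z''\|_2^2\le\frac pa\sum_{h\ge0}Ca\,2^{-h(1-4/q)}\le Cp .$$
For $U=A-A'$ we have
$$|\la Z',U\ra|\le C\sum_Q\sqrt{b_Q\,\rank(U_Q)}\,\|U_Q\|_2\le C\sqrt{D_e(A)+D_e(A')}\,\|U\|_2,$$
by the Cauchy--Schwarz inequality, subadditivity of rank and \eqref{blockrank}. Thus \eqref{star} holds, with $\zeta$ the sum of $\|Z''\|_2$ over the two partitions. \qed

\subsection{Proof of part (ii)}\label{pheavy}

Take $\delta=1/2$. If $\sigma=0$, then $\bar A=\tilde A$ works by \eqref{Delta}. If $\nu<8$, then $\bar A=A^\circ$ works. Otherwise form eight disjoint groups of $n'=\lfloor n/8\rfloor\ge n/16$ observations, and put $\eps^2=2\sigma^2/(n'\omega)$.

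From each of the first seven groups, compute \eqref{step1}. This gives independent matrices $\tilde A_j=A_0+\Delta_j+\eps Z_j$. Let $m(X)$ be the median of the seven numbers $\la X,\tilde A_j\ra$. Let $\pi$ be the projection of $\bR$ onto $[-\tau,\tau]$, where $\tau=\sigma l^{1/4}$. On the eighth group define
$$Y_i'=m(X_i)+\pi\big(Y_i-m(X_i)\big),\qquad Y_i''=Y_i'+\frac1{n'}\sum_k(Y_k-Y_k').$$
The estimator $\bar A$ is obtained by applying \eqref{step1} and \eqref{step2} to the pairs $(X_i,Y_i'')$, with $\bar D$ in place of $D$ and a large absolute constant $\Lambda$.

Put $\mathcal E=\|\rho^{(l)}\|^2+e^{-c\nu}\|A^\circ-A_0\|_2^2$. For an observation from the eighth group, write
$$h=m(X)-W^Tf(t)=h'+h'',$$
where $h'$ is the median of the numbers $\eps\la X,Z_j\ra$. Then $|h''|\le|W^T\rho^{(l)}(t)|+\max_j|\la X,\Delta_j\ra|$. By \eqref{moments} and \eqref{Delta}, $\bE(h'')^2\le C\omega_{\max}\mathcal E$.

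Given $X$, the variables $\eps\la X,Z_j\ra$ are independent, with second moments at most $v=\eps^2\|X\|_2^2\le4\sigma^2$. If $|h'|>x$, at least four of them exceed $x$ in absolute value. Thus $\bP(|h'|>x\mid X)\le35(v/x^2)^4$, and $\bE(|h'|^{2k}\mid X)\le Cv^k$ for $k=1,2,3$. Also $\bE v\le\eps^2lp\,\omega_{\max}$.

For real $x$, let $b(x)=x+\bE\,\pi(\sigma\xi-x)$. This function is Lipschitz, and almost everywhere
$$0\le b'(x)=\bP(|\sigma\xi-x|>\tau)\le1\wedge\frac{\sigma^2+x^2}{\tau^2}.$$
Hence $|b(h)-b(0)|\le|h''|+|h'|(\sigma^2+|h'|^2)/\tau^2$, and
\begin{equation}\label{bias}
\bE\big(b(h)-b(0)\big)^2\le C\omega_{\max}\mathcal E+C\sigma^4\tau^{-4}\,\bE v\le C\omega_{\max}(\mathcal E+\eps^2p).
\end{equation}

Write $Y_i'=W_i^Tf(t_i)+b(h_i)+\sigma\eta_i$. Given the first seven groups and the design, the $\eta_i$ are independent and centered. They have variance at most one, because $\pi$ is $1$-Lipschitz, and $|\eta_i|\le2l^{1/4}$. Moreover $Y_i''=\la X_i,A_0\ra+\sigma\eta_i+y_i$, where
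$$y_i=W_i^T\rho^{(l)}(t_i)+b(h_i)-\frac1{n'}\sum_kb(h_k)+\frac\sigma{n'}\sum_k(\xi_k-\eta_k).$$
The constant $b(0)$ cancels in this expression, and the last term has second moment at most $4\sigma^2/n'=2\omega\eps^2$. So \eqref{bias} gives $\bE y_i^2\le C\omega_{\max}(\mathcal E+\eps^2p)$. By \eqref{proj} and \eqref{stable}, the first step on the eighth group returns $A_0+\Delta+\eps Z$, with
$$Z=\sum_i\eta_iB_i,\qquad\bE\|\Delta\|_2^2\le C(\mathcal E+\eps^2p).$$

Lemma \ref{noise}(i), applied to the whole of $Z$, gives \eqref{star} for $\bar D_1$. For $\bar D_2$, note that $A-A'$ is supported on the first column and on at most $(\bar D_2(A)+\bar D_2(A'))/l$ rows. The first column of $Z$ has expected squared norm at most $p$. By Lemma \ref{noise}(i), each row of $Z$ is the sum of a vector of norm at most $C\sqrt l$ and a vector with expected squared norm at most $C$. This gives \eqref{star} for $\bar D_2$. Lemma \ref{select}, case (b), completes the proof. \qed

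\section{Proof of Theorem \ref{thm3}}\label{piter}

The claim is trivial for $N<64$, so let $N\ge64$. Since $n\ge N\ge2^H$, the sizes \eqref{sizes} satisfy $n_0\ge n/2$ and $n_m\ge2^{-(H-m)/2}n/16$. Hence $\nu_m=n_m\omega/(c_\phi^22^m)$ satisfies
$$\nu_0\ge cN,\qquad\nu_m\ge c\,2^{(H-m)/2}.$$

Let $V$ be the infimum in the theorem. Let $R_m$ be the risk of the function estimate at stage $m$, and put $R_{-1}=\|f\|^2$. Truncating or padding a matrix to $2^m$ columns does not increase $D$. Apply Theorem \ref{thm2}(i) conditionally on the earlier groups. With Parseval's identity it gives
\begin{equation}\label{rec}
R_m\le C_3\Big(2^{(H-m)/2}V+\|\rho^{(2^m)}\|^2+e^{-c\nu_m}R_{m-1}\Big).
\end{equation}
Iterate this inequality. The terms introduced at stage $m=H-j<H$ are multiplied by at most
$$C_3^{j+1}e^{-c\nu_{m+1}}\le C\exp(-c'2^{j/2}).$$
The term $R_{-1}$ is multiplied by at most $C_3^{H+1}e^{-c\nu_0}\le Ce^{-c'N}$. Therefore
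\begin{equation}\label{unrolled}
R_H\le CV+C\sum_{m=0}^H\exp\big(-c\,2^{(H-m)/2}\big)\|\rho^{(2^m)}\|^2+Ce^{-cN}\|f\|^2 .
\end{equation}
As $2^H>N/2$, this proves the theorem. \qed

\medskip
We finish the proof of Corollary \ref{cor}. If $N<64$, the zero estimator suffices. Otherwise let $j$ be the number of columns chosen in that proof, and let $2^H$ be the largest power of two not exceeding $j\wedge N$. Run the same scheme with the estimator of Theorem \ref{thm2}(ii). Since $\bar D(A_0)$ is non-decreasing in $l$, inequality \eqref{rec} holds with $V=\sigma^2(p+\bar D(A_0))/N$, computed at $l=2^H$.

The derivation of \eqref{unrolled} used only $2^H\le N$, so it still applies. Each non-constant component contributes at most $CL^2(j\wedge N)^{-2\alpha}$ to the sum. Finally, $\bar D(A_0)\le pj\wedge r(p+j)$ on $\mathcal F_r$ and $\bar D(A_0)\le sj$ on $\mathcal G_s$. The stated bounds follow.

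\section{Proof of Theorem \ref{thm4}}

We may assume that $\sigma>0$. Let $U_1,\dots,U_m$ be orthonormal vector functions, and consider the cube $f=\theta\sum_i\epsilon_iU_i$ with $\epsilon\in\{\pm1\}^m$. The Kullback--Leibler divergence between neighbouring vertices is at most $2n\omega_{\max}\theta^2/\sigma^2$. If $\theta^2\le\sigma^2/(4n\omega_{\max})$, their total variation distance is at most $1/2$ by Pinsker's inequality. Assouad's lemma \cite[Theorem 2.12]{Tsy} then bounds the minimax risk over the cube below by $m\theta^2/4$.

Without the norm constraint, the two matrix classes contain linear spaces of dimensions $r(p\vee l)$ and $p+(s-1)(l-1)$. These are at least half of the stated values of $m$. Taking a cube in such a space, with the largest $\theta$ allowed by the divergence and norm constraints, proves the matrix bounds.

For the function classes, first let $u\le1$ and $\theta^2=\sigma^2/(4n\omega_{\max})=uL^2/(4\chi)$. Take $a$ disjoint sets $G_1,\dots,G_a$ of $g$ rows each. Use the orthonormal functions $g^{-1/2}\mathbf 1_{G_k}\phi_j$, for $k\le a$ and $j\le b$. The cube satisfies \eqref{smooth} if
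$$b\le b_g:=\big\lfloor(g/u)^{1/(2\alpha+1)}\big\rfloor .$$
Its elements have rank at most $a\wedge b$, and it gives $\mathcal R\ge c\,abu/p$.

For $\mathcal F_r$, take $(a,g,b)=(p,1,r\wedge b_1)$ and $(a,g,b)=(r,\lfloor p/r\rfloor,b_g)$. These give the lower bounds $c(ru\wedge u^\beta)$ and $c(ru/p)^\beta$, whose sum is at least $c\psi_r$. For $\mathcal G_s$, the choices $(p,1,1)$ and $(s-1,1,b_1)$ give $cu$ and $c(s/p)u^\beta$. If $u>1$, the choice $(p,1,1)$ with $\theta^2=L^2/(4\chi)$ gives $\mathcal R\ge c$ for both classes. \qed

\section{Proof of Proposition \ref{chernoff}}\label{pchernoff}

We differentiate a norm that changes with time along a semigroup, in the spirit of Gross's approach to hypercontractivity \cite{Gross}. The notation in this section is local.

Work in the real Hilbert space of square integrable vector-valued functions of $(P_1,\dots,P_n)$, with scalar product $\la v,v'\ra=\bE\,v^Tv'$. Let $E_i$ denote integration over $P_i$. The $E_i$ are commuting orthogonal projections, and multiplication by $P_i$ commutes with $E_j$ for $j\ne i$. For $z>0$ put
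$$T_z=\prod_{i=1}^n\big(E_i+z(\bI-E_i)\big)=\sum_{j=0}^nz^jQ_j .$$
The $Q_j$ are the orthogonal projections of the Hoeffding decomposition, $Q_0$ is the expectation, and $T_z^{-1}=T_{1/z}$.

For $0<\tau<\theta$ define
$$x=1-e^{-\tau},\qquad y=1-e^{-(\theta-\tau)},\qquad z=\sqrt{y/x},$$
$$h=\frac{x+y}2,\qquad g=1-h,\qquad k=\frac{z+z^{-1}}2,\qquad b=-\frac1z\frac{dz}{d\tau}.$$
Then $0<h<1$ and $k\ge1$. Direct computation gives
\begin{equation}\label{ident}
1+b=\frac12\Big(\frac1x+\frac1y\Big)=\frac{k^2}h,\qquad\int_0^\theta g\,d\tau=1-e^{-\theta}.
\end{equation}

Let $S=\sum_iP_i$, fix a non-random vector $a$, and put $v=v(\tau)=T_ze^{-\tau S}a$. Then
$$-\frac12\frac d{d\tau}\|v\|^2=\sum_{i=1}^nF_i,\qquad F_i=b\|(\bI-E_i)v\|^2+\la v,T_zP_iT_{1/z}v\ra .$$
We claim that
\begin{equation}\label{claim}
F_i\ge gw\|v\|^2 .
\end{equation}
Write $P=P_i$, $v_0=E_iv$, $v_1=v-v_0$ and $u=kv_1$. In $T_zPT_{1/z}$, all factors with index $j\ne i$ cancel. Hence
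\begin{align*}
F_i&=b\|v_1\|^2+\la v_0+zv_1,P(v_0+z^{-1}v_1)\ra\\
&=b\|v_1\|^2-(k^2-1)\la v_1,Pv_1\ra+\la v_0+u,P(v_0+u)\ra\\
&\ge\frac gh\|u\|^2+\la v_0+u,P(v_0+u)\ra,
\end{align*}
where we used $P\preceq\bI$ and \eqref{ident}.

Since $v_0$ does not depend on $P$, we have $\la v_0,Pv_0\ra=\bar w\|v_0\|^2$ for some $\bar w\in[w,1]$. Positivity of $P$ on the vector $v_0+u-gv_0$ gives
$$\la v_0+u,P(v_0+u)\ra\ge(2g-g^2)\bar w\|v_0\|^2+2g\la Pv_0,u\ra .$$
From $P^2\preceq P$ we get $\|Pv_0-\bar wv_0\|^2\le\bar w(1-\bar w)\|v_0\|^2$. As $u$ is orthogonal to $v_0$,
$$2|\la Pv_0,u\ra|\le2\sqrt{\bar w(1-\bar w)}\,\|v_0\|\,\|u\|\le h\bar w\|v_0\|^2+\frac{1-\bar w}h\|u\|^2 .$$
Combining the last three displays and using $2-g-h=1$, we obtain
$$F_i\ge g\bar w\big(\|v_0\|^2+\|u\|^2/h\big)\ge gw\|v\|^2,$$
which is \eqref{claim}. Thus $\frac d{d\tau}\|v\|^2\le-2nwg\|v\|^2$ on $(0,\theta)$.

It remains to examine the endpoints. The function $S^ma$ is a sum of functions of at most $m$ of the $P_i$, so $Q_jS^ma=0$ for $j>m$. Since $S$ is bounded, $\|Q_je^{-\tau S}a\|=O(\tau^j)$ as $\tau\to0$. On the other hand, $z=O(\tau^{-1/2})$. Therefore $v(\tau)\to a$ as $\tau\to0$. For every $\tau$ we also have $\|\bE e^{-\tau S}a\|_2=\|Q_0v(\tau)\|\le\|v(\tau)\|$. Integrating the differential inequality and letting $\tau\to\theta$, we get from \eqref{ident}
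$$\|\bE e^{-\theta S}a\|_2\le\exp\big(-nw(1-e^{-\theta})\big)\|a\|_2 .$$
Since $\bE e^{-\theta S}$ is symmetric and $a$ is arbitrary, the proposition follows. \qed

\section{Bounds on the stochastic errors}\label{stoch}

We use the following result of Brailovskaya and van Handel.

\begin{proposition}[{\cite[Corollary 2.7]{BvH}}]\label{bvh}
Let $S$ be a sum of independent centered self-adjoint $m\times m$ matrices, each of norm at most $R$ almost surely. Let $G$ be the centered Gaussian matrix whose entries have the same covariances as those of $S$. Put $v^2=\|\bE S^2\|$ and $v_*^2=\sup\bE|\la y,Sy'\ra|^2$, the supremum being over unit vectors. There is an absolute constant $C$ such that, for all $x\ge0$,
$$\bP\Big(\|S\|>\bE\|G\|+C\big(v_*x^{1/2}+R^{1/3}v^{2/3}x^{2/3}+Rx\big)\Big)\le me^{-x}.$$
\end{proposition}

\begin{lemma}\label{sharp}
Let $S$ be a sum of independent centered real $a\times b$ matrices of operator norm at most $R$. Suppose that $\bE\la S,U\ra^2\le\la U,QU\ra$ for all $U$, where $Q\succeq0$ is $a\times a$. Put $M_Q=\tr(Q)\vee b\|Q\|$. Then for $x\ge1$, with probability at least $1-(a+b)e^{-x}$,
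$$\|S\|\le C\big(\sqrt{M_Q}+\sqrt{\|Q\|x}+Rx^2\big),$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Apply Proposition \ref{bvh} to the self-adjoint dilation of $S$. The hypothesis gives $\bE SS^T\preceq bQ$ and $\bE S^TS\preceq\tr(Q)\bI$, so $v^2\le M_Q$. It also gives $v_*^2\le C\|Q\|$. The covariance of $S$ is dominated by that of $Q^{1/2}G_0$, where $G_0$ has independent standard Gaussian entries. By Jensen's and Chevet's inequalities, $\bE\|G\|\le\bE\|Q^{1/2}G_0\|\le C\sqrt{M_Q}$. Finally, $R^{1/3}v^{2/3}x^{2/3}\le Rx^2+v$.
\end{proof}

\begin{lemma}\label{noise}
Let $B_i$ be non-random $a\times b$ matrices satisfying \eqref{frame}, and put $m=a+b$. Let $Z=\sum_i\eta_iB_i$, where the $\eta_i$ are independent and centered, with variance at most one. In each of the following cases, $Z=Z'+Z''$ with $\|Z'\|\le C\sqrt m$ and with the stated bound on $Z''$.
\begin{itemize}
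\item[(i)] If $|\eta_i|\le2m^\vartheta$ with $\vartheta<1/2$, then $\bE\|Z''\|_2^2\le C/m$. Here $C=C(\vartheta)$.
\item[(ii)] If $\bE|\eta_i|^q\le\kappa$ with $q>4$, then $\bE\|Z''\|_2^2\le Ca\,m^{-(1-4/q)}$. Here $C=C(q,\kappa)$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition \eqref{frame} implies $\|B_i\|_2\le1$ and $\sum_i\|B_i\|_2^2\le ab$.

(i) Use Lemma \ref{sharp} with $Q=\bI$, $R=2m^\vartheta$ and $x=9\log m$. It shows that the event $\mathcal B=\{\|Z\|>C\sqrt m\}$ has probability at most $m^{-8}$. Put $Z''=Z\mathbf 1_{\mathcal B}$. Each entry of $Z$ has fourth moment at most $3+4m^{2\vartheta}\le7m$. The Cauchy--Schwarz inequality, applied entrywise, gives $\bE\|Z''\|_2^2\le ab\sqrt{7m}\,m^{-4}\le C/m$.

(ii) Let $\eta_i'$ be $\eta_i\mathbf 1\{|\eta_i|\le m^{2/q}\}$ minus its mean. Part (i) applies to $\sum_i\eta_i'B_i$ with $\vartheta=2/q$. The remainder satisfies
$$\bE\Big\|\sum_i(\eta_i-\eta_i')B_i\Big\|_2^2\le\kappa\,ab\,m^{-2+4/q}\le\kappa\,a\,m^{-(1-4/q)},$$
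and we add it to $Z''$.
\end{proof}

\end{document}
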